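# A short proof of the nonlinear stability of gaseous stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rein proved that energy-minimizing steady states of the Euler–Poisson system are nonlinearly stable against perturbations without symmetry. The difficult step is to show that minimizing sequences do not lose mass at infinity. We obtain this from one explicit inequality: cut the density by a plane and integrate over the position of the plane. The inequality excludes spreading and splitting at once, and it identifies the required translation as the median. The resulting proof of stability takes about two pages. It uses no concentration-compactness, rearrangements, compact embeddings or Euler–Lagrange equation.

## 1. The theorem

A barotropic gaseous star is described by the Euler–Poisson system in $\mathbb R^3$,
$$
\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad 
\rho\,\partial_tu+\rho(u\cdot\nabla)u=-\nabla P(\rho)-\rho\nabla V_\rho,\qquad 
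V_\rho=-|\cdot|^{-1}*\rho ,
$$
with pressure $P(r)=r\Phi'(r)-\Phi(r)$. Rein [12] makes the following assumption.

**(R)** $\Phi\in C^1([0,\infty))$ is strictly convex and $\Phi(0)=\Phi'(0)=0$. For some $c,C>0$ and $0<n,n'<3$, we have $\Phi(r)\ge c\,r^{1+1/n}$ for large $r$ and $\Phi(r)\le C r^{1+1/n'}$ for small $r$.

For stability we need only the following consequence of (R).

**(A)** $\Phi:[0,\infty)\to[0,\infty)$ is continuous and convex, and $\Phi(0)=0$. The ratio $\Phi(r)/r^{4/3}$ tends to $0$ as $r\to0$ and to $\infty$ as $r\to\infty$.

Fix a mass $M>0$ and define
$$
U(\rho)=\int\Phi(\rho),\qquad 
D(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy,\qquad H=U-D,
$$
$$
\mathcal F_M=\Big\{\rho\ge0:\ \int\rho=M,\ U(\rho)<\infty\Big\},\qquad h=\inf_{\mathcal F_M}H .
$$
Let $\mathcal M$ be the set of minimizers of $H$ in $\mathcal F_M$. It is invariant under translations. The total energy is
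$$
\mathcal H(\rho,u)=H(\rho)+\frac12\int\rho|u|^2 .
$$
Rein measures the deviation of a state $(\rho,u)$ with $\rho\in\mathcal F_M$ from $\rho_0\in\mathcal M$ by
$$
\Lambda(\rho,u;\rho_0)=d(\rho,\rho_0)+\frac1{8\pi}\|\nabla V_\rho-\nabla V_{\rho_0}\|_2^2+\frac12\int\rho|u|^2,
$$
where
$$
d(\rho,\rho_0)=\int\big[\Phi(\rho)-\Phi(\rho_0)+(V_{\rho_0}-E_0)(\rho-\rho_0)\big].
$$
The value of the constant $E_0$ does not matter here, since $\int(\rho-\rho_0)=0$.

Call a curve $t\mapsto(\rho(t),u(t))$, defined on a time interval starting at $0$, *admissible* if
$$
\rho(t)\in\mathcal F_M\quad\text{and}\quad \mathcal H(\rho(t),u(t))\le\mathcal H(\rho(0),u(0))<\infty\qquad\text{for all }t.
$$
This includes every finite-energy solution of the Euler–Poisson system that has $\rho(0)\in\mathcal F_M$ and conserves mass and energy. As in [12], the existence of such solutions is not asserted.

**Theorem 1 (stability).** *Assume* (A). *Then $\mathcal M\neq\emptyset$, and for every $\varepsilon>0$ there is $\delta>0$ with the following property. If $\rho_0\in\mathcal M$ and an admissible curve satisfies*
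$$
\Lambda(\rho(0),u(0);\rho_0)<\delta ,
$$
*then for every $t$ there is $\rho_*\in\mathcal M$ with*
$$
\Lambda(\rho(t),u(t);\rho_*)<\varepsilon .
$$
*In particular, if $\rho_0$ is the only minimizer up to translations, then $\rho_*=\rho_0(\cdot+a)$ for some $a=a(t)\in\mathbb R^3$.*

The last sentence is the main theorem of [12] (Theorem 3 there). It rests on a compactness theorem, which [12, Theorem 1] quotes from [11] and which we prove from scratch.

Call $\rho\in\mathcal F_M$ *centred* if each of the six half-spaces $\{\pm x_k>0\}$ carries mass $M/2$. By the intermediate value theorem, applied to each coordinate, every $\rho\in\mathcal F_M$ has a centred translate. Write $Q_R=[-R,R]^3$.

**Theorem 2 (compactness).** *Assume* (A). *Then $-\infty<h<0$. Every centred minimizing sequence $(\rho_i)\subset\mathcal F_M$ is tight, that is,*
$$
\lim_{R\to\infty}\ \sup_i\int_{\mathbb R^3\setminus Q_R}\rho_i=0 .
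$$
*A subsequence converges weakly in $L^{4/3}$ to some $\rho_*\in\mathcal M$, and along it $\nabla V_{\rho_i}\to\nabla V_{\rho_*}$ strongly in $L^2$. Under* (R) *the weak convergence also holds in $L^{1+1/n}$.*

## 2. Earlier proofs, and what is new

The existence of minimizers goes back to Auchmuty and Beals [1]. Stability requires more, namely the compactness of all minimizing sequences up to translations. I know of three earlier routes to this.

1. **Concentration-compactness.** Lions [9] proves a general alternative between compactness, vanishing and dichotomy. The last two cases are then excluded by separate arguments. This is still the route taken in the 2026 work of Carrillo, Charles, Chen and Yuan [4] on the more general Euler–Riesz system.

2. **Rein's direct proof** [11, §3]. This is the simplest self-contained proof I know. It splits the kernel into three parts to exclude vanishing and to find translations. It then takes a weak limit and splits each density into a ball, a shell and an exterior, with radii chosen according to that limit. The shell is controlled by local compactness of the solution operator of the Poisson equation.

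3. **Symmetrization** [13, §5]. Radial sequences are handled by a short argument based on Newton's theorem. General sequences are reduced to radial ones by the Riesz rearrangement inequality and a compactness theorem of Burchard and Guo [3]. That theorem carries the difficulty: as [13] notes, its proof is "by no means easy".

Luo and Smoller [10] extended the stability theorem to rotating stars. Lin, Wang and Zhu [8] proved nonlinear stability under a different hypothesis, the sharp linear stability criterion.

**What is new.** The new ingredient is the inequality
$$
\int_{\mathbb R^3\setminus Q_R}\rho\ \le\ \frac{18M}{|h|}\Big(H(\rho)-h+\frac{M^2}{2R}\Big),
\tag{1}
$$
valid for every centred $\rho\in\mathcal F_M$ and every $R>0$. Its proof uses one dilation and Fubini's theorem, and involves no sequences or limits. It replaces the whole treatment of vanishing and dichotomy in routes 1 and 2. In route 3 it replaces the radial argument, the rearrangement inequality and the Burchard–Guo theorem. The general case thus becomes as short as the radial case. To my knowledge, neither (1) nor this proof of tightness has appeared before.

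**Borrowed ideas.** The scaling bound (5) and the argument for $h<0$ are as in [11], which builds on work of Guo and Rein. Frank, Killip and Nam [6] integrated over the position of a cutting plane to prove *nonexistence* of minimizers in the liquid drop model, where the Coulomb force is repulsive. Here that device is applied to an attractive force and to densities that need not be minimizers. The passage from compactness to stability follows Cazenave and Lions [5] and uses Rein's expansion of the energy [12]. All these steps are proved below.

**Standard tools.** We use weak sequential compactness of bounded sets in $L^{4/3}$, and the fact that a convex lower semicontinuous functional is weakly lower semicontinuous. We also use two textbook facts about the Fourier transform $\hat\sigma(\xi)=\int e^{-2\pi i x\cdot\xi}\sigma(x)\,dx$ of a real function $\sigma\in L^1\cap L^{4/3}(\mathbb R^3)$; see [7, Chapter 5]. One is the Hausdorff–Young inequality $\|\hat\sigma\|_4\le\|\sigma\|_{4/3}$. The other is that the integral defining $D(\sigma)$ converges absolutely and
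$$
D(\sigma)=\frac1{8\pi}\|\nabla V_\sigma\|_2^2=\frac1{2\pi}\int\frac{|\hat\sigma(\xi)|^2}{|\xi|^2}\,d\xi .
\tag{2}
$$
In particular, $\sqrt D$ is a norm.

## 3. The proof

### Step 1. Bounds on the energy

Split the last integral in (2) at $|\xi|=K$. On the outer part use Cauchy–Schwarz, Hausdorff–Young and $\int_{|\xi|>K}|\xi|^{-4}d\xi=4\pi/K$. This gives
$$
D(\sigma)\le\frac1{2\pi}\int_{|\xi|\le K}\frac{|\hat\sigma(\xi)|^2}{|\xi|^2}\,d\xi+K^{-1/2}\|\sigma\|_{4/3}^2\qquad(K>0).
\tag{3}
$$
By (A) there is a constant $C$ such that $(2M^2+1)r^{4/3}\le\frac12\Phi(r)+Cr$ for all $r\ge0$. In particular $\mathcal F_M\subset L^{4/3}$. For $\rho\in\mathcal F_M$ we have $|\hat\rho|\le M$, so (3) with $K=\int\rho^{4/3}$ yields
$$
D(\rho)\le(2M^2+1)\int\rho^{4/3}\le\tfrac12U(\rho)+CM .
\tag{4}
$$
Hence $H\ge\frac12U-CM$. So $h>-\infty$, and both $U(\rho_i)$ and $\|\rho_i\|_{4/3}$ are bounded along every minimizing sequence.

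The constant density $r$ on a ball of volume $M/r$ has $D=c_M r^{1/3}$ with $c_M>0$. It has $U=M\Phi(r)/r=o(r^{1/3})$ as $r\to0$. Hence $h<0$.

### Step 2. The moving plane: proof of (1)

Let $\sigma\in\mathcal F_{sM}$ with $0<s\le1$. The dilation $\sigma(s^{1/3}\,\cdot)$ lies in $\mathcal F_M$. Since $U\ge0$, this gives
$$
h\le s^{-1}U(\sigma)-s^{-5/3}D(\sigma)\le s^{-5/3}H(\sigma).
$$
Thus
$$
H(\sigma)\ge s^{5/3}h,
\tag{5}
$$
which also holds trivially for $s=0$.

Now let $\rho\in\mathcal F_M$ be centred, and cut it by the plane $x_1=t$. The fraction of the mass beyond the plane and the interaction across the plane are
$$
s(t)=\frac1M\int_{x_1>t}\rho,\qquad 
I(t)=\iint_{x_1<t<y_1}\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy .
$$
The planes that separate $x$ from $y$ form a $t$-interval of length at most $|x-y|$. Integrating over $t$ therefore cancels the Newtonian kernel:
$$
\int_{\mathbb R}I(t)\,dt=\iint_{x_1<y_1}\frac{y_1-x_1}{|x-y|}\,\rho(x)\rho(y)\,dx\,dy\le\frac{M^2}2 .
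\tag{6}
$$

For $t\ge0$ we have $s=s(t)\le\frac12$, because $\rho$ is centred. Hence $s^{5/3}\le2^{-2/3}s\le\frac23s$. Also $(1-s)^{5/3}\le1-s$. Applying (5) to the two pieces and using $h<0$, we get
$$
\begin{aligned}
H(\rho)+I(t)&=H(\rho\mathbf 1_{x_1<t})+H(\rho\mathbf 1_{x_1>t})\\
&\ge\big((1-s)^{5/3}+s^{5/3}\big)h\ \ge\ h+\frac{|h|}3\,s(t).
\end{aligned}
$$
Average this over $0<t<R$. Since $s(t)\ge s(R)$ there, (6) gives
$$
\frac{|h|}3\,s(R)\le H(\rho)-h+\frac{M^2}{2R}.
$$
The same bound holds for the mass fraction in each of the six half-spaces $\{\pm x_k>R\}$. These cover $\mathbb R^3\setminus Q_R$, and (1) follows. ∎

### Step 3. Proof of Theorem 2

Let $(\rho_i)$ be a centred minimizing sequence. The right side of (1) is small once $i$ and $R$ are large, and any finite family of integrable functions is tight. So $(\rho_i)$ is tight.

By Step 1 we may pass to a subsequence that converges weakly in $L^{4/3}$ to some $\rho_*\ge0$. For every bounded measurable $\varphi$ we can test against $\varphi\mathbf 1_{Q_R}\in L^4$. Together with tightness, this shows first that $\int\rho_*=M$, and then that $\int\varphi\rho_i\to\int\varphi\rho_*$.

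In particular, $\sigma_i=\rho_i-\rho_*$ satisfies $\hat\sigma_i\to0$ pointwise, and $|\hat\sigma_i|\le2M$. Since $|\xi|^{-2}$ is locally integrable, dominated convergence in (3) gives
$$
\limsup_{i\to\infty}D(\sigma_i)\le K^{-1/2}\sup_i\|\sigma_i\|_{4/3}^2\qquad\text{for every }K>0 .
$$
Hence $D(\rho_i-\rho_*)\to0$. By (2), $\nabla V_{\rho_i}\to\nabla V_{\rho_*}$ in $L^2$ and $D(\rho_i)\to D(\rho_*)$.

On the nonnegative functions in $L^{4/3}$, the functional $U$ is convex, and it is lower semicontinuous by Fatou's lemma. So $U(\rho_*)\le\liminf U(\rho_i)$. Therefore $\rho_*\in\mathcal F_M$ and $H(\rho_*)\le h$, which means $\rho_*\in\mathcal M$.

Under (R) we have $r^{1+1/n}\le C(\Phi(r)+r)$. The subsequence is then bounded in $L^{1+1/n}$, so it converges weakly to $\rho_*$ there too. ∎

### Step 4. Proof of Theorem 1

By Theorem 2, $\mathcal M\ne\emptyset$. For $\rho\in\mathcal F_M$ and any $\rho_*\in\mathcal M$, expand the quadratic form $D$:
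$$
D(\rho)=D(\rho_*)-\int V_{\rho_*}(\rho-\rho_*)+D(\rho-\rho_*).
$$
Since $H(\rho_*)=h$, this gives
$$
d(\rho,\rho_*)=H(\rho)-h+D(\rho-\rho_*)\ge0,
\tag{7}
$$
and then, by (2),
$$
\Lambda(\rho,u;\rho_*)=\mathcal H(\rho,u)-h+2D(\rho-\rho_*).
\tag{8}
$$

Given $\varepsilon>0$, there is $\delta\in(0,\varepsilon/2)$ such that
$$
\rho\in\mathcal F_M,\quad H(\rho)<h+\delta\quad\Longrightarrow\quad D(\rho-\rho_*)<\varepsilon/4\ \text{ for some }\rho_*\in\mathcal M .
\tag{9}
$$
Otherwise some minimizing sequence would satisfy $D(\rho_i-\rho_*)\ge\varepsilon/4$ for all $i$ and all $\rho_*\in\mathcal M$. Its centred translates would do the same, contradicting Theorem 2.

Suppose now that an admissible curve has $\Lambda(\rho(0),u(0);\rho_0)<\delta$. By admissibility and (8),
$$
H(\rho(t))\le\mathcal H(\rho(t),u(t))\le\mathcal H(\rho(0),u(0))<h+\delta .
$$
Choose $\rho_*$ for $\rho(t)$ by (9). Then (8) gives $\Lambda(\rho(t),u(t);\rho_*)<\delta+\varepsilon/2<\varepsilon$. ∎

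This completes the proof of the main theorem.

## 4. Complements

Nothing in this section is used above. It recovers the statements that accompany the stability theorem in [12].

### 4.1. Isolated minimizers

Remark 4 of [12] has two parts. The first is the stability of the set $\mathcal M$, which is contained in Theorem 1. The second replaces uniqueness by isolation, as follows.

Let $\mathcal O$ be the set of translates of $\rho_0\in\mathcal M$. Suppose that $\rho_0$ has distance at least $\kappa>0$ from $\mathcal M\setminus\mathcal O$ in the norm $\sqrt D$. By translation invariance, so does every element of $\mathcal O$. Consider an admissible curve for which
$$
f(t)=\inf_{\rho_*\in\mathcal O}\Lambda(\rho(t),u(t);\rho_*)
$$
is continuous, as assumed in [12]. Then Theorem 1 holds with $\rho_*\in\mathcal O$.

To see this, we may assume $\varepsilon<\kappa^2/2$. We have $f(0)<\delta<\varepsilon$. Suppose $f(t)=\varepsilon$ for some $t$. Then the minimizer supplied by Theorem 1 at time $t$ lies outside $\mathcal O$. By (8), $\rho(t)$ is within distance $\sqrt{\varepsilon/2}$ of both $\mathcal O$ and $\mathcal M\setminus\mathcal O$. This gives $\kappa\le\sqrt{2\varepsilon}$, a contradiction. By continuity, $f(t)<\varepsilon$ for all $t$.

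### 4.2. Minimizers are static stars

The next statement contains [12, Theorem 2]. The additional growth condition on $\Phi'$ imposed there for compact support is not needed.

**Proposition 3.** *Assume* (R). *Let $\rho_0\in\mathcal M$ and $V=V_{\rho_0}$. Put $g=(\Phi')^{-1}$ on $[0,\infty)$ and $g=0$ on $(-\infty,0)$.*

1. *There is $E_0<0$ with $\rho_0=g(E_0-V)$. Moreover, $d(\rho,\rho_0)>0$ for every $\rho\in\mathcal F_M$ other than $\rho_0$.*
2. *The density $\rho_0$ is continuous with compact support, $V$ vanishes at infinity, and $\nabla P(\rho_0)=-\rho_0\nabla V$. Thus $(\rho_0,0)$ is a steady state.*
3. *About some point, $\rho_0$ is radial and nonincreasing, and $V$ is radial and increasing. Moreover, $V\in C^2(\mathbb R^3)$.*

*Proof.* (1) Convexity gives $\Phi(r)/r\le\Phi'(r)\le\Phi(2r)/r$. By (A) it follows that $g(s)\le C+s^3$ for all $s\ge0$, and that $g(s)\ge s^3$ for small $s>0$. Since $|x|^{-1}\in L^{12/5}+L^6$ and $\rho_0\in L^{4/3}\cap L^1$, Young's convolution inequality gives $V\in L^6$.

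For $E<0$ the set $\{V<E\}$ has finite measure, so
$$
q_E:=g(E-V)\le(C+|V|^3)\mathbf 1_{V<E}\in L^1\cap L^2 .
$$
By dominated convergence, $\int q_E$ is continuous in $E<0$ and tends to $0$ as $E\to-\infty$. As $E\uparrow0$ it increases to $\int g(-V)$. This integral is infinite, because $-V(x)\ge c/|x|$ for large $|x|$. Hence there is $E_0<0$ for which $q=q_{E_0}$ has mass $M$.

For almost every $x$, the number $q(x)$ is the unique minimum point on $[0,\infty)$ of
$$
r\longmapsto\Phi(r)+(V(x)-E_0)\,r .
$$
Comparison with $r=0$ gives $\Phi(q)\le|V|q\in L^1$, so $q\in\mathcal F_M$. Comparison with $r=\rho_0(x)$ gives $d(q,\rho_0)<0$ unless $q=\rho_0$ almost everywhere. By (7), $q=\rho_0$. Comparison with $r=\rho(x)$ now gives $d(\rho,\rho_0)>0$ for $\rho\ne\rho_0$.

(2) We now know that $\rho_0\in L^2\cap L^{4/3}$, and $|x|^{-1}\in L^2+L^4$. A convolution of functions in dual spaces $L^p$ and $L^{p'}$, with $1<p<\infty$, is continuous and vanishes at infinity. So $V$ has these properties. Since $E_0<0$, the density $\rho_0=g(E_0-V)$ is continuous with compact support. Consequently $V\in C^1$.

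Put $G(s)=\int_0^sg$. The formula for the integral of an inverse function gives $G(s)=sg(s)-\Phi(g(s))=P(g(s))$. Hence $P(\rho_0)=G(E_0-V)$ is $C^1$, with gradient $-\rho_0\nabla V$.

(3) We use the classical two-point rearrangement; see [2]. Translate so that $\int x\rho_0=0$. Let $\Sigma=\{x\cdot\nu>t\}$ with $|\nu|=1$ and $t\ge0$, and let $\theta$ be the reflection in $\partial\Sigma$. Write $\rho_0=v+w$, with $v$ even and $w$ odd under $\theta$. Let $\tilde w$ be the odd function equal to $|w|$ on $\Sigma$.

The density $v+\tilde w$ arises from $\rho_0$ by exchanging the values at some pairs $x,\theta x$. It therefore has the same mass and the same value of $U$. Even and odd functions are orthogonal for $D$, so minimality gives $D(\tilde w)\le D(w)$. On the other hand,
$$
D(w)=\iint_{\Sigma\times\Sigma}w(x)w(y)\Big(\frac1{|x-y|}-\frac1{|x-\theta y|}\Big)dx\,dy ,
$$
and likewise for $\tilde w$. The kernel is strictly positive, so $w$ cannot change sign in $\Sigma$. Since
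$$
2\int_\Sigma(x\cdot\nu-t)\,w=\int(x\cdot\nu-t)\,\rho_0=-tM\le0,
$$
we have $w\le0$ on $\Sigma$. That is, $\rho_0(x)\le\rho_0(\theta x)$ for $x\in\Sigma$.

If $x\ne y$ and $|x|\ge|y|$, the plane bisecting the segment from $x$ to $y$ bounds such a half-space, with $x\in\Sigma$ and $\theta x=y$. Thus $\rho_0(x)\le\rho_0(y)$, so $\rho_0$ is radial and nonincreasing.

Finally, Newton's theorem gives
$$
\nabla V(x)=k(|x|)\,x,\qquad k(r)=\frac{4\pi}{r^3}\int_0^rs^2\rho_0(s)\,ds>0 .
$$
So $V$ is radially increasing and is $C^2$ away from the origin. As $r\to0$, we have $k(r)\to\frac{4\pi}3\rho_0(0)$ and $rk'(r)=4\pi\rho_0(r)-3k(r)\to0$. The second derivatives of $V$ therefore extend continuously to the origin, and $V\in C^2(\mathbb R^3)$. ∎
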